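\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Gradient flows without growth conditions]{Partial regularity for nonuniformly parabolic equations without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded variational solutions of $u_t=\dv DF(Du)$ are smooth outside a closed null set whenever $F$ is smooth, superlinear and has a positive definite Hessian. Neither the growth of $F$ from above nor its ellipticity ratio is restricted. If $F$ is merely convex and superlinear, the solutions are still differentiable almost everywhere. Under $(p,q)$-growth with arbitrary $1<p\le q<\infty$, we obtain $L^2$ estimates for $u_t$ and for the weighted Hessian, and we show that the singular set has parabolic Hausdorff dimension at most $n$. The proofs rest on the fact that, when the Legendre transform of $F$ is slid against the solution, the map from touching points to vertices does not increase space-time volume.
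\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}
This paper concerns the interior regularity of bounded solutions of the nonuniformly parabolic equation
\begin{align} \label{PDE}
u_t=\dv DF(Du) \quad\text{in } \Omega_T=\Omega\times(0,T),
\end{align}
where $\Omega\subset\R^n$ is open, $n\ge2$, and the integrand $F:\R^n\to\R$ satisfies
\begin{align} \label{convex}
F \text{ is convex}, \qquad \lim_{|\xi|\to\infty}\frac{F(\xi)}{|\xi|}=\infty .
\end{align}
We call $F$ \emph{regular} if, in addition, $F\in C^\infty(\R^n)$ and $D^2F(\xi)>0$ for every $\xi$. Solutions are understood in the variational sense, see Definition \ref{sol}.

Three classes of integrands should be kept in mind.
\begin{enumerate}
\item Regular integrands with $(p,q)$-growth, that is,
\begin{align} \label{pq}
D^2F(\xi)\ge\nu(1+|\xi|)^{p-2}I, \qquad |F(\xi)|\le\Lambda(1+|\xi|)^q
\end{align}
for some $1<p\le q<\infty$ and $\nu,\Lambda>0$.
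\item Regular integrands with fast and strongly anisotropic growth, such as
$$F(\xi)=|\xi|^2+\exp\left(\xi_1^2+e^{\xi_2}\right).$$
\item Nonsmooth or degenerate integrands, such as $\max_i|\xi_i|+|\xi|^p$ or $\sum_i(|\xi_i|-1)_+^{p_i}$ with $p,p_i>1$.
\end{enumerate}

The existence theory for \eqref{PDE} needs little beyond convexity. It is provided by the theory of gradient flows \cite{Brezis73}, and by the variational approach of Lichnewsky and Temam \cite{LT78} and of B\"ogelein, Duzaar and Marcellini \cite{BDM13b,BDM14}. The regularity theory, in contrast, has been developed under a bound on the gap between $p$ and $q$. In \cite{BDM13a} the gradient of a weak solution is shown to be locally bounded for $2\le p\le q<p+4/n$. A restriction of the same kind appears in \cite{BDM13b}, where the higher integrability of the gradient of variational solutions is proved, and in the later works of Singer \cite{Singer15} and De Filippis \cite{DeFilippis20}. For partial regularity and singular set estimates under standard growth, in the setting of systems, see Duzaar, Mingione and Steffen \cite{DMS11}.

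Gap conditions come from the stationary problem. The examples of Giaquinta \cite{Giaquinta87} and Marcellini \cite{Marcellini91} show that solutions can be unbounded if $q$ is too far from $p$; see \cite{DeFilippis26,Gmeineder26} for recent singular examples for nonuniformly elliptic integrals. Partial regularity was proved by Bildhauer and Fuchs \cite{BF01} under a gap condition. For bounded minimizers the condition can be made independent of the dimension, as in the higher differentiability theorem of Carozza, Kristensen and Passarelli di Napoli \cite{CKP11} for $q<p+2$. Bousquet and Brasco \cite{BB20} removed it for integrands with orthotropic structure.

This leaves open the question of whether the solutions given by the existence theory are classical solutions on a large set when $F$ has no special structure and satisfies no gap condition. We show that for bounded solutions the answer is yes, and that no growth condition from above is needed at all.

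\begin{thm} \label{main}
Let $F$ be regular and let $u$ be a bounded variational solution of \eqref{PDE}. Then there is a relatively closed set $\Sigma\subset\Omega_T$ with $|\Sigma|=0$ such that $u\in C^\infty(\Omega_T\setminus\Sigma)$.
\end{thm}

From now on $\Sigma$ denotes the smallest relatively closed set outside of which $u$ is smooth. If $F$ has polynomial growth, the result becomes quantitative, whatever the exponents are.

\begin{thm} \label{main2}
Let $F$ be regular and satisfy \eqref{pq} with any $1<p\le q<\infty$. Let $u$ be a bounded variational solution of \eqref{PDE}. Then for every compact set $\mathcal K\subset\Omega_T$,
\begin{align} \label{second}
\int_{\mathcal K}\left(|u_t|^2+|DF(Du)|^2+\left|D\left[(1+|Du|^2)^{\frac{p-2}{2}}Du\right]\right|^2\right)dx\,dt\le C,
\end{align}
where $C$ depends only on $n,p,q,\nu,\Lambda,\mathcal K,\Omega_T$ and $\norm{u}_{L^\infty(\Omega_T)}$. Moreover, the parabolic Hausdorff dimension of $\Sigma$ is at most $n$.
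\end{thm}

The derivative in \eqref{second} is the distributional one in $\Omega_T$. The parabolic dimension is taken with respect to the metric $|x-x'|+|t-t'|^{1/2}$, for which $\Omega_T$ has dimension $n+2$. Note that \eqref{pq} contains no upper bound on $D^2F$. We do not claim that the bound $n$ is optimal.

The usual route to such results starts from a Caccioppoli inequality for the differentiated equation. The cutoff term there is weighted by the largest eigenvalue of $D^2F(Du)$, and absorbing it is what produces a gap condition. We use instead the method of sliding test functions and applying the area formula, due to Cabr\'e \cite{Cabre97} and Savin \cite{Savin07}; for parabolic equations see Tso \cite{Tso85} and Wang \cite{Wang13}. Our test functions are built from the Legendre transform $L=F^*$, which Cellina \cite{Cellina07} used as a comparison function for minimizers. For $F=|\xi|^p/p$ their spatial parts are the $C^{1,\alpha}$ cones of Byun, Kim and Oh \cite{BKO24}. We use their observation that the vertex of such a cone is the touching point displaced by the flux, so that the equation controls the trace of the differential of the vertex map.

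To describe the argument, let $u$ be smooth and write $V=DF(Du)$. If the function
$$-\frac1K L\big(K(y-x)\big)+K(t-s)$$
touches $u$ from below for the first time at $(x,t)$, then its vertex is
$$(y,s)=\Psi(x,t):=\left(x+\frac VK,\ t-\frac uK-\frac{L(V)}{K^2}\right),
\quad\text{and}\quad
\det\nabla\Psi=\left(1-\frac{u_t}{K}\right)\det\left(I+\frac{DV}{K}\right).$$
At a touching point this is a product of $n+1$ nonnegative numbers, and the equation says exactly that their sum is $n+1$. As in Cabr\'e's proof of the isoperimetric inequality \cite{Cabre08}, the arithmetic-geometric mean inequality then bounds the Jacobian by $1$. The value of this constant is essential. A larger constant would give touching points in a fixed fraction of the domain only, and there is no covering argument to improve the fraction, since the sections of $L$ need not be doubling. With the constant $1$, the touching points fill almost the whole domain as $K\to\infty$.

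For Theorem \ref{main2} we use the equation a second time. To first order in $1/K$, the map $\Psi$ is the flow of the field $(V,-u)$, which is divergence free in space-time. Consequently the measure of the set of points that are not touched is of order $K^{-2}$. This decay is fast enough to absorb the $L^2$ norm of the flux for every finite $q$.

Ellipticity plays no role in the measure estimate, so we also obtain a result for the third class of integrands.

\begin{thm} \label{main3}
Let $F$ satisfy only \eqref{convex}. Then every bounded variational solution of \eqref{PDE} has a representative which is differentiable in $(x,t)$, in the classical sense, at almost every point of $\Omega_T$.
\end{thm}

The three theorems apply to the Cauchy--Dirichlet problem with bounded data.

\begin{cor} \label{CD}
Let $F$ satisfy \eqref{convex}, let $\Omega$ be bounded, and let $g\in W^{1,1}\cap L^\infty(\Omega)$ with $F(Dg)\in L^1(\Omega)$. Then the $L^2$ gradient flow of $\int_\Omega F(Dv)\,dx$ in $g+W^{1,1}_0(\Omega)$ starting from $g$ is a bounded variational solution. In particular, if $F$ is regular, it is smooth in an open subset of $\Omega_T$ of full measure.
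\end{cor}

Section \ref{sec2} contains the definitions, the quoted results and an approximation lemma. In Section \ref{sec3} we state the measure estimates for smooth solutions, Theorem \ref{tangent}, and deduce Theorems \ref{main}--\ref{main3} from them. Theorem \ref{tangent} is proved in Section \ref{sec4}.

\section{Preliminaries}
\label{sec2}
Points of $\R^{n+1}$ are written $z=(x,t)$. The symbols $D$ and $\dv$ act on the space variables, and $\nabla$ acts on $(x,t)$. We set
$$U_r=B_r\times(-r,r),\qquad Q_r(z)=B_r(x)\times(t-r^2,t],\qquad Q_r=Q_r(0).$$

\begin{defn} \label{sol}
A function $u\in L^\infty(\Omega_T)$ with $u_t,\ |Du|,\ F(Du)\in L^1_{\loc}(\Omega_T)$ is a \emph{bounded variational solution} of \eqref{PDE} if
\begin{align} \label{VI}
\int_Q F(Du)\,dz\le\int_Q \big(F(Dv)+u_t(v-u)\big)\,dz
\end{align}
for every cylinder $Q=B\times(t_1,t_2)\Subset\Omega_T$, with $B$ a ball, and every bounded $v\in u+L^1(t_1,t_2;W^{1,1}_0(B))$.
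\end{defn}

We always work with the representative
\begin{align} \label{rep}
u(z)=\limsup_{r\to0}\frac1{|Q_r|}\int_{Q_r(z)}u .
\end{align}
Subtracting an affine function from $F$ does not affect \eqref{VI}, so we assume that
$$F\ge0=F(0).$$
In \eqref{pq} this multiplies $\Lambda$ by at most a constant depending on $q$, and we may also assume that $q\ge2$. By \eqref{convex}, the Legendre transform
$$L(W)=\sup_{\xi\in\R^n}\big(W\cdot\xi-F(\xi)\big)$$
is finite and convex, with $L\ge0=L(0)$. Taking $\xi=\lambda W/|W|$ gives
\begin{align} \label{young}
\lambda|W|\le L(W)+\max_{|\xi|\le\lambda}F(\xi) \quad\text{for all }\lambda>0 .
\end{align}
If $F$ is regular, then $L$ is smooth and $DL$ is the inverse map of $DF$. We call $F$ \emph{admissible} if it is smooth, $F\ge0=F(0)$, and the eigenvalues of $D^2F$ lie between two positive constants. These two constants will never enter our estimates.

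\begin{proof}[Proof of Corollary \ref{CD}]
Extend the energy by $+\infty$ to the rest of $L^2(\Omega)$. By \eqref{convex} it is convex and lower semicontinuous. By \cite[Chapter III]{Brezis73}, its gradient flow from $g$ has nonincreasing energy, satisfies $u_t\in L^2(\Omega_T)$, and
$$\int_\Omega F(Du)\,dx\le\int_\Omega\big(F(Dv)+u_t(v-u)\big)\,dx$$
for a.e.\ $t$ and all $v\in L^2(\Omega)\cap(g+W_0^{1,1}(\Omega))$. This implies \eqref{VI}. The choice $v=\min\{u,\sup g\}$ shows that $\int_\Omega(u-\sup g)_+^2\,dx$ is nonincreasing in time, so $u\le\sup g$. In the same way $u\ge\inf g$. The last assertion is then Theorem \ref{main}.
\end{proof}

Besides the classical theory of uniformly parabolic equations \cite{LSU68} and Stepanov's differentiability theorem \cite[3.1.9]{Federer69}, we use two known results. The first is a special case of Wang's parabolic version of Savin's small perturbation theorem \cite{Savin07}.

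\begin{lem}[\cite{Wang13}] \label{flat}
Let $a$ be a smooth map from $\R^n$ to the nonnegative definite symmetric matrices. Suppose that $a\ge\Gamma^{-1}I$ in $B_1$ and $\norm{a}_{C^2(B_1)}\le\Gamma$. There is $\epsilon_0=\epsilon_0(n,\Gamma)>0$ such that every smooth solution of
$$w_t=\tr\big(a(Dw)D^2w\big)\quad\text{in }Q_1$$
with $|w|\le\epsilon_0$ satisfies $|Dw|\le1$ in $Q_{1/2}$.
\end{lem}

\begin{lem}[{\cite[Lemma 6.1]{Giusti03}}] \label{iter}
Let $A,\gamma>0$ and let $\mathcal E$ be bounded and nonnegative on $[a,b]$. If
$$\mathcal E(r)\le\tfrac12\mathcal E(R)+A(R-r)^{-\gamma}\quad\text{for all } a\le r<R\le b,$$
then $\mathcal E(a)\le C(\gamma)A(b-a)^{-\gamma}$.
\end{lem}

Next we introduce the touching points. For $K>0$ and $W\in\R^n$, put
$$P_{K,W}(h)=\frac{L(W+Kh)-L(W)}{K}.$$

\begin{defn} \label{touch}
Let $F$ be admissible, let $u$ be smooth in $U_3$ with $0\le u\le M$, and let $V=DF(Du)$. We denote by $T_K^-$ the set of points $z=(x,t)\in U_2$ such that $L(V(z))\le KM$ and
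$$u(x',t')\ge u(z)-P_{K,V(z)}(x-x')-K(t-t')\quad\text{for all }(x',t')\in U_2\text{ with }t'\le t.$$
The set $T_K^+$ is defined in the same way by the inequality
$$u(x',t')\le u(z)+P_{K,V(z)}(x'-x)+K(t-t').$$
Finally, $T_K=T_K(u)=T_K^-\cap T_K^+$.
\end{defn}

These sets are relatively closed in $U_2$. If $u$ solves \eqref{PDE}, then so does $\tilde u(x,t)=M-u(-x,t)$, with the same $F$. The reflection $x\mapsto-x$ maps the set $T_K^+$ of $u$ onto the set $T_K^-$ of $\tilde u$. Hence it will be enough to estimate $T_K^-$.

The scaling $u\mapsto r^{-1}u(x_0+rx,t_0+r^2t)$ and the addition of constants preserve \eqref{VI}. By a covering argument, it therefore suffices to prove the conclusions of Theorems \ref{main}--\ref{main3} in $U_1$ under the assumption that
\begin{align} \label{normal}
u\text{ is a bounded variational solution in }U_4,\qquad 0\le u\le M,\qquad M\ge1 .
\end{align}
Such a solution is a limit of smooth solutions of uniformly parabolic equations.

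\begin{lem} \label{approx}
Assume \eqref{convex} and \eqref{normal}. There are admissible integrands $F_k$, with Legendre transforms $L_k$, and smooth solutions $u_k$ of $\partial_tu_k=\dv DF_k(Du_k)$ in $U_3$ such that
\begin{enumerate}
\item[(i)] $F_k\to F$ and $L_k\to L$ locally uniformly;
\item[(ii)] $0\le u_k\le M$, and $u_k\to u$ a.e.\ in $U_3$;
\item[(iii)] if $F$ is regular, then $F_k\le F+1+|\xi|^2$, and on any fixed ball $F_k=F$ and $L_k=L$ for all large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g_k$ be the space-time mollification of $u$ at scale $1/k$, and let $R_k=k+\norm{Dg_k}_{L^\infty(U_3)}$.

\textbf{Step 1.} We construct $F_k$. Suppose first that $F$ is regular. Let $G$ be the supremum of the tangent affine functions of $F$ at the points of $B_{R_k+2}$. Then $G$ is convex and globally Lipschitz, $G\le F$, and $G=F$ in $B_{R_k+2}$. Take a smooth $\chi:\R^n\to[0,1]$ with $\chi=0$ in $B_{R_k}$ and $\chi=1$ outside $B_{R_k+1}$, and set
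$$F_k=(1-\chi)F+\chi\left(G_\epsilon+\epsilon|\xi|^2\right),$$
where $G_\epsilon$ is the mollification of $G$ at scale $\epsilon$. As $\epsilon\to0$, this function tends to $F$ in $C^2(\overline B_{R_k+1})$. Outside $B_{R_k+1}$, its Hessian is bounded and at least $2\epsilon I$. So for small $\epsilon$ it is admissible, agrees with $F$ in $B_{R_k}$, and satisfies $F_k\le F+1+|\xi|^2$. If $\xi=DL(W)\in B_{R_k}$, then $DF_k(\xi)=W$ and thus $L_k(W)=L(W)$. This proves (iii).

For general $F$, we take the inf-convolution with a steep paraboloid, which is $C^1$ and has its minimum $0$ at the origin. We then mollify it, add a small multiple of $|\xi|^2$, and subtract the tangent affine function at the origin. This gives a regular integrand within $1/k$ of $F$ in $B_{R_k}$, to which we apply the previous construction.

In both cases $|F_k-F|\le1/k$ in $B_{R_k}$. By convexity,
\begin{align} \label{superlin}
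F_k(\xi)\ge\frac{|\xi|}{R}\min_{\partial B_R}F_k\quad\text{for }|\xi|\ge R .
\end{align}
Hence, for $W$ in a bounded set and $k$ large, the supremum defining $L_k(W)$ is attained in a fixed ball. This proves (i).

\textbf{Step 2.} Let $u_k$ be the weak solution of $\partial_tu_k=\dv DF_k(Du_k)$ in $U_3$ with $u_k=g_k$ on the parabolic boundary. Since $F_k$ is admissible, $u_k$ exists, is smooth in $U_3$, and satisfies $0\le u_k\le M$. We test the equation with $u_k-g_k$ in $U^\tau=B_3\times(-3,\tau)$, where $-3<\tau\le3$. By the convexity of $F_k$,
\begin{align} \label{energy}
\frac12\int_{B_3}(u_k-g_k)^2(x,\tau)\,dx+\int_{U^\tau}F_k(Du_k)\le\int_{U^\tau}F_k(Dg_k)+\int_{U^\tau}(g_k-u_k)\,\partial_tg_k .
\end{align}
Jensen's inequality gives $\limsup_k\int_{U^\tau}F_k(Dg_k)\le\int_{U^\tau}F(Du)$, and $\partial_tg_k\to u_t$ in $L^1(U_3)$. So the integrals $\int_{U_3}F_k(Du_k)$ are bounded, and by \eqref{superlin} and \eqref{convex} the gradients $Du_k$ are equi-integrable. Along a subsequence, $u_k\to v$ weakly$^*$ in $L^\infty(U_3)$ and $Du_k\to Dv$ weakly in $L^1(U_3)$, where $v-u\in L^1(-3,3;W_0^{1,1}(B_3))$.

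For every bounded measurable vector field $W$ we have $F_k(Du_k)\ge W\cdot Du_k-L_k(W)$. Letting $k\to\infty$ and then taking the supremum over $W$, we get
$$\liminf_{k\to\infty}\int_{U^\tau}F_k(Du_k)\ge\int_{U^\tau}F(Dv).$$
Therefore \eqref{energy} and \eqref{VI} yield, for every $\tau$,
$$\limsup_{k\to\infty}\frac12\int_{B_3}(u_k-g_k)^2(x,\tau)\,dx\le\int_{U^\tau}\big(F(Du)-F(Dv)+u_t(u-v)\big)\le0 .$$
By dominated convergence $u_k\to u$ in $L^2(U_3)$, and a further subsequence satisfies (ii).
\end{proof}

\section{The relation between touching points and regularity}
\label{sec3}
All our results follow from the next theorem. Its constants do not depend on the ellipticity of $F$.

\begin{thm} \label{tangent}
Let $F$ be admissible, and let $u$ be a smooth solution of \eqref{PDE} in $U_3$ with $0\le u\le M$, $M\ge1$. Set $V=DF(Du)$ and, for $0<d<1$,
\begin{align} \label{Kd}
K(d)=\frac Md+\max_{|\xi|\le2M/d}F(\xi).
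\end{align}
\begin{enumerate}
\item[(i)] If $K\ge K(d)$, then $|U_2\setminus T_K|\le C(n)\,d$.
\item[(ii)] If $F(\xi)\le\Lambda(1+|\xi|)^q$ for some $q\ge2$, then
\begin{gather}
|U_{3/2}\setminus T_K|\le CK^{-2}\quad\text{for all }K>0, \label{decay}\\
\int_{U_1}\left(u_t^2+|V|^2+\tr\big((DV)^2\big)\right)dz\le C, \label{apriori}
\end{gather}
where $C=C(n,q,\Lambda,M)$.
\end{enumerate}
\end{thm}

In the rest of this section we take Theorem \ref{tangent} for granted. We assume \eqref{normal}, let $F_k,L_k,u_k$ be as in Lemma \ref{approx}, and write $V_k=DF_k(Du_k)$. For $K\ge1$ define
$$E_K=\left\{z\in U_2:\ u_k(z)\to u(z),\ \text{and } z\in T_K(u_k)\text{ for infinitely many }k\right\}.$$
By Fatou's lemma, $|U_r\setminus E_K|\le\liminf_k|U_r\setminus T_K(u_k)|$ for $r\le2$. For fixed $d$, the numbers $K(d)$ associated with the integrands $F_k$ are bounded in $k$. So Theorem \ref{tangent}(i) gives
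\begin{align} \label{full}
|U_2\setminus E_K|\to0\quad\text{as }K\to\infty .
\end{align}
If $F$ is regular and \eqref{pq} holds, then by Lemma \ref{approx}(iii) we can apply Theorem \ref{tangent}(ii) uniformly in $k$, and
\begin{align} \label{fulldecay}
|U_{3/2}\setminus E_K|\le CK^{-2}.
\end{align}

By \eqref{young} with $\lambda=1$, there is a constant $A_K$, independent of $k$, such that $|V_k|\le A_K$ in $T_K(u_k)$. Thus for $z\in E_K$ there is a subsequence along which $z\in T_K(u_k)$ and $V_k(z)\to W$, with $|W|\le A_K$. We call any such $W$ a \emph{flux} at $z\in E_K$. Passing to the limit in Definition \ref{touch}, we obtain
\begin{align} \label{twosided}
-P_{K,W}(x-x')-K(t-t')\le u(x',t')-u(z)\le P_{K,W}(x'-x)+K(t-t')
\end{align}
for almost every $(x',t')\in U_2$ with $t'\le t$. Both bounds are continuous, so by \eqref{rep} they hold at every such point.

\begin{proof}[Proof of Theorem \ref{main3}]
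Since $L$ is locally Lipschitz, \eqref{twosided} gives
\begin{align} \label{lip}
|u(z')-u(z)|\le C_K|z'-z|\quad\text{if }z\in E_K,\ z'\in U_2,\ t'\le t,
\end{align}
with $C_K$ independent of $z$ and $z'$. Let $z\in U_2$ be a density point of $E_K$, and let $z'$ be any point with $\rho=|z'-z|>0$ small. Then $B_\rho(x)\times(t+\rho,t+2\rho)$ contains a point $z''\in E_K$, which is later than both $z$ and $z'$. Applying \eqref{lip} twice at $z''$, we find $|u(z')-u(z)|\le7C_K\rho$. By \eqref{full}, it follows that
$$\limsup_{z'\to z}\frac{|u(z')-u(z)|}{|z'-z|}<\infty\quad\text{for a.e. }z\in U_2 .$$
Stepanov's theorem now shows that $u$ is differentiable almost everywhere in $U_2$.
\end{proof}

For regular integrands, a single touching point forces smoothness in a backward cylinder.

\begin{lem} \label{criterion}
Let $F$ be regular. For every $A>0$ there is $\epsilon=\epsilon(F,A)\in(0,1)$ with the following property. If $z\in E_K$ has a flux $W$ with $|W|\le A$, and if $Q_\rho(z)\subset U_2$ and $K\rho\le\epsilon$, then $u$ is smooth in the interior of $Q_{\rho/2}(z)$.
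\end{lem}

\begin{proof}
We work along the subsequence defining $W$. For large $k$ we have $|V_k(z)|<A+1$ and $L_k=L$ in $B_{A+2}$. So $\xi_k:=Du_k(z)=DL(V_k(z))$ lies in a compact set depending only on $F$ and $A$. Define
$$w_k(y,s)=\frac{u_k(x+\rho y,t+\rho^2s)-u_k(z)}{\rho}-\xi_k\cdot y\quad\text{in }Q_1 .$$
Since $z\in T_K(u_k)$ and $K\rho\le1$, Taylor's formula for $L$ gives $|w_k|\le C(F,A)K\rho$. Moreover,
$$\partial_sw_k=\tr\big(D^2F_k(\xi_k+Dw_k)D^2w_k\big),$$
and $F_k=F$ in $B_2(\xi_k)$ for large $k$. Thus Lemma \ref{flat} applies with $\Gamma=\Gamma(F,A)$. If $\epsilon$ is small, it yields $|Du_k-\xi_k|\le1$ in $Q_{\rho/2}(z)$. In this cylinder the functions $u_k$ therefore solve \eqref{PDE} with uniformly bounded gradients. By the classical interior estimates, all their derivatives are bounded on compact subsets of its interior, uniformly in $k$. Hence the limit $u$ is smooth there.
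\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z\in E_K$. By Lemma \ref{criterion}, the interior of $Q_\rho(z)$ does not meet $\Sigma$ for some $\rho>0$. In particular, $z$ is not a density point of $\Sigma$. By \eqref{full}, almost no point of $U_2$ is a density point of $\Sigma$, and so $|\Sigma\cap U_2|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1.} We show that $Du_k\to Du$ in measure in $U_1$. Let $\delta_\rho$ denote the vector of spatial difference quotients with step $\rho$. Fix $K\ge1$. For large $k$ we have $L_k=L$ in $B_{A_K+2}$, so Definition \ref{touch} and Taylor's formula give
$$|\delta_\rho u_k-Du_k|\le C_K\rho\quad\text{in }T_K(u_k)\cap U_1,\quad\text{for }0<\rho<1/K,$$
with $C_K$ independent of $k$ and $\rho$. Now $\delta_\rho u_k\to\delta_\rho u$ a.e.\ as $k\to\infty$, and $\delta_\rho u\to Du$ in $L^1(U_1)$ as $\rho\to0$. In view of \eqref{decay}, the claim follows by letting $k\to\infty$, then $\rho\to0$, and then $K\to\infty$.

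\textbf{Step 2.} We prove \eqref{second}. The estimate \eqref{apriori} holds for $u_k$ uniformly in $k$, and all three terms in it are nonnegative. Indeed, $DV_k=a_kD^2u_k$ with $a_k=D^2F_k(Du_k)$, so that
$$\tr\big((DV_k)^2\big)=\big|a_k^{1/2}D^2u_k\,a_k^{1/2}\big|^2 .$$
Weak lower semicontinuity, Step 1 and Fatou's lemma give the bounds for $u_t$ and $DF(Du)$ in $L^2(U_1)$.

Set $\Phi(\xi)=(1+|\xi|^2)^{(p-2)/2}\xi$. For $m\ge1$ let $\Phi_m(\xi)=\zeta(\xi/m)\Phi(\xi)$, where $\zeta\in C_c^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ in $B_1$. Then $|D\Phi_m(\xi)|\le C(1+|\xi|)^{p-2}$ with $C$ independent of $m$. For large $k$ we have $F_k=F$ in $B_{2m}$, and so by \eqref{pq}
$$\big|D[\Phi_m(Du_k)]\big|^2\le C\tr\big((DV_k)^2\big).$$
Letting $k\to\infty$ and using Step 1, we get $\norm{D[\Phi_m(Du)]}_{L^2(U_1)}\le C$. Finally, \eqref{pq} and $DF(0)=0$ imply $|\Phi|\le C|DF|$. Hence $\Phi_m(Du)\to\Phi(Du)$ in $L^2(U_1)$ as $m\to\infty$, and \eqref{second} follows.

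\textbf{Step 3.} We define an exceptional set. Fix $\sigma\in(0,1)$, and for $j\ge1$ put
$$r_j=2^{-j},\qquad K_j=r_j^{\sigma-1},\qquad S_j(z)=B_{r_j}(x)\times(t,t+r_j^2),$$
$$N_j=\{z\in U_1: S_j(z)\cap E_{K_j}=\emptyset\},\qquad N=\bigcap_{i\ge1}\bigcup_{j\ge i}N_j .$$
The sets $S_j(z)$ with $z\in N_j$ lie in $U_{3/2}\setminus E_{K_j}$. By \eqref{fulldecay}, a maximal disjoint family of them has at most $CK_j^{-2}r_j^{-n-2}=Cr_j^{-n-2\sigma}$ members. So $N_j$ is covered by that many sets of parabolic diameter at most $Cr_j$. Since $\sum_jr_j^{s-n-2\sigma}<\infty$ for $s>n+2\sigma$, the parabolic Hausdorff dimension of $N$ is at most $n+2\sigma$. As $\sigma$ is arbitrary, it remains to prove that $\Sigma\cap U_1\subset N$.

\textbf{Step 4.} Let $z\in U_1\setminus N$. For every large $j$ there is a point $z_j=(x_j,t_j)\in S_j(z)\cap E_{K_j}$. Let $W_j$ be a flux at $z_j$, and let $\xi_j=DL(W_j)$.

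Since $p>1$, \eqref{pq} gives $D^2F(\xi)\ge\nu(1+|\xi|)^{-1}I$. Equivalently,
$$0<D^2L\le\nu^{-1}(1+|DL|)\,I .$$
By Gronwall's inequality, $|D^2L|\le C(1+|\xi_j|)$ in $B_1(W_j)$, with $C=C(n,\nu)$. As $K_jr_j=r_j^\sigma\to0$, we deduce from \eqref{twosided} that for large $j$
\begin{align} \label{affine}
|u(x',t')-u(z_j)-\xi_j\cdot(x'-x_j)|\le C(1+|\xi_j|)\,r_j^{1+\sigma}\quad\text{in }Q_{4r_j}(z_j)\supset Q_{r_j}(z).
\end{align}
Comparing \eqref{affine} for $j$ and $j+1$ in $Q_{r_{j+1}}(z)$, we obtain
$$|\xi_{j+1}-\xi_j|\le C(1+|\xi_j|+|\xi_{j+1}|)\,r_j^\sigma .$$
Hence $1+|\xi_{j+1}|\le(1+Cr_j^\sigma)(1+|\xi_j|)$ for large $j$. Because $\sum_jr_j^\sigma<\infty$, the slopes $\xi_j$ are bounded, and so are the fluxes $W_j=DF(\xi_j)$. We may thus apply Lemma \ref{criterion} at $z_j$, with $\rho=4r_j$ and $j$ large. It shows that $u$ is smooth in the interior of $Q_{2r_j}(z_j)$, which contains $z$. Therefore $z\notin\Sigma$.
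\end{proof}

\section{Proof of Theorem \ref{tangent}}
\label{sec4}
In this section $F$, $u$, $V$ and $M$ are as in Theorem \ref{tangent}. For $K>0$, the vertex map
$$\Psi(x,t)=\left(x+\frac{V(x,t)}{K},\ t-\frac{u(x,t)}{K}-\frac{L(V(x,t))}{K^2}\right)$$
is defined and smooth in all of $U_3$. We first show that the touching points reach every vertex away from the boundary, and that $\Psi$ does not increase volume on them.

\begin{lem} \label{Key}
Let $0<d<1\le R\le2$ and $K\ge K(d)$. Then for every Borel function $\phi\ge0$ on $\R^{n+1}$,
\begin{align} \label{area}
\int_{U_{R-d}}\phi\,dz\le\int_{T_K^-\cap U_R}\phi\circ\Psi\,dz .
\end{align}
\end{lem}

\begin{proof}
\textbf{Step 1.} We prove that $U_{R-d}\subset\Psi(T_K^-\cap U_R)$. Fix $(y,s)\in U_{R-d}$, and consider
$$\Theta(x,t)=u(x,t)+\frac1KL\big(K(y-x)\big)-K(t-s)\quad\text{in }\overline U_2 .$$
We have $\Theta>0$ for $t<s$. Also $M/K\le d$ by \eqref{Kd}, and $\Theta(y,s+M/K)\le0$. So there is a first time $t\in[s,s+M/K]$ at which $\min_{\overline B_2}\Theta(\cdot,t)=0$. Let $x$ be a minimum point, and write $z=(x,t)$ and $W=K(y-x)$. The identity $\Theta(z)=0$ reads
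\begin{align} \label{vertex}
t-s=\frac{u(z)}{K}+\frac{L(W)}{K^2},
\end{align}
and in particular $L(W)\le KM$. By \eqref{young} with $\lambda=2M/d$, \eqref{Kd} and $M\ge1$,
$$|y-x|=\frac{|W|}{K}\le\frac{d}{2MK}\,(KM+K)\le d .$$
Hence $z\in U_R$. Since $x$ is an interior minimum point, $Du(z)=DL(W)$, that is, $W=V(z)$. Together with \eqref{vertex} this says that $\Psi(z)=(y,s)$. Finally, the inequality $\Theta(x',t')\ge0=\Theta(z)$ for $t'\le t$ is exactly the one defining $T_K^-$.

\textbf{Step 2.} We compute the Jacobian of $\Psi$. Write $(y,s)=\Psi(x,t)$. Since $DL(V)=Du$,
$$ds=dt-\frac{u_t\,dt+Du\cdot dx}{K}-\frac{Du\cdot dV}{K^2}=\left(1-\frac{u_t}{K}\right)dt-\frac{Du\cdot dy}{K}.$$
The last term does not contribute to $dy_1\wedge\dots\wedge dy_n\wedge ds$. Therefore
$$\det\nabla\Psi=\left(1-\frac{u_t}{K}\right)\det\left(I+\frac{DV}{K}\right).$$

\textbf{Step 3.} Let $z\in T_K^-$, and put $a=D^2F(Du(z))$, so that $D^2L(V(z))=a^{-1}$. Taking $x'=x$, and then $t'=t$, in Definition \ref{touch}, we find
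$$u_t(z)\le K,\qquad D^2u(z)\ge-Ka^{-1}.$$
The matrix $DV(z)=aD^2u(z)$ is similar to the symmetric matrix $a^{1/2}D^2u(z)a^{1/2}\ge-KI$. So its eigenvalues $\mu_1,\dots,\mu_n$ are real and at least $-K$. Consequently the $n+1$ numbers
$$1-\frac{u_t}{K},\quad1+\frac{\mu_1}{K},\quad\dots,\quad1+\frac{\mu_n}{K}$$
are nonnegative. By the equation, their sum is $n+1+(\dv V-u_t)/K=n+1$. The arithmetic-geometric mean inequality gives
$$0\le\det\nabla\Psi\le1\quad\text{in }T_K^- .$$
Now \eqref{area} follows from Step 1 and the area formula.
\end{proof}

With a smooth weight $\phi$ in \eqref{area}, the terms of order $1/K$ cancel.

\begin{lem} \label{key2}
Let $1\le r<R\le2$, $d=(R-r)/3$ and $K\ge K(d)$. Then
$$|U_r\setminus T_K|\le\frac{C(n)}{K^2d^2}\int_{U_R}H\,dz,\qquad\text{where } H=M^2+|V|^2+L(V).$$
\end{lem}

\begin{proof}
By the reflection described after Definition \ref{touch}, it suffices to estimate $|U_r\setminus T_K^-|$. Choose $\phi\in C_c^\infty(U_{R-d})$ such that
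$$0\le\phi\le1,\qquad\phi=1\ \text{in }U_{r+d},\qquad|\nabla\phi|\le\frac Cd,\qquad|\nabla^2\phi|\le\frac C{d^2}.$$
By Taylor's formula, at every point of $U_R$,
$$\phi\circ\Psi\le\phi\left(x+\frac VK,\,t-\frac uK\right)+\frac{C\,L(V)}{K^2d}
\le\phi+\frac{V\cdot D\phi-u\,\phi_t}{K}+\frac{CH}{K^2d^2}.$$
The equation gives $\int_{U_R}(V\cdot D\phi-u\,\phi_t)\,dz=0$, and hence
$$\int_{U_R}\phi\circ\Psi\,dz\le\int_{U_R}\phi\,dz+\frac{C}{K^2d^2}\int_{U_R}H\,dz .$$
Subtracting \eqref{area}, we arrive at
\begin{align} \label{loss}
\int_{U_R\setminus T_K^-}\phi\circ\Psi\,dz\le\frac{C}{K^2d^2}\int_{U_R}H\,dz .
\end{align}
Suppose that $z\in U_r$ and $H(z)\le K^2d^2/4$. Then $|V|/K\le d/2$ and $u/K+L(V)/K^2\le d$ at $z$, so $\Psi(z)\in U_{r+d}$ and $\phi(\Psi(z))=1$. Therefore
$$|U_r\setminus T_K^-|\le\int_{U_R\setminus T_K^-}\phi\circ\Psi\,dz+\left|U_r\cap\left\{H>K^2d^2/4\right\}\right| .$$
We conclude by \eqref{loss} and Chebyshev's inequality.
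\end{proof}

Since $L(V)\le KM$ in $T_K$, Lemma \ref{key2} bounds the tail of the distribution of $L(V)$ in terms of a power of $L(V)$ which is smaller than $2$. This is the only place where polynomial growth is used.

\begin{lem} \label{flux}
If $F(\xi)\le\Lambda(1+|\xi|)^q$ with $q\ge2$, then $\int_{U_{7/4}}H\,dz\le C(n,q,\Lambda,M)$.
\end{lem}

\begin{proof}
All constants below depend only on $n,q,\Lambda$ and $M$. The growth bound gives
$$K(d)\le C_0d^{-q},\qquad|W|^{\frac q{q-1}}\le C\big(1+L(W)\big).$$
Put $\beta=2-2/q\in[1,2)$. Then $H\le C(1+L(V)/M)^\beta$. So it is enough to bound
$$\mathcal E(r)=\int_{U_r}\left(1+\frac{L(V)}M\right)^\beta dz$$
at $r=7/4$. This function is bounded on $[1,2]$ because $u$ is smooth in $U_3$.

Let $7/4\le r<R\le2$, $d=(R-r)/3$ and $K_1=C_1d^{-q}$, where $C_1\ge\max\{1,C_0\}$. For $K\ge K_1$, Lemma \ref{key2} gives
$$|U_r\cap\{L(V)>KM\}|\le|U_r\setminus T_K|\le\frac{C}{K^2d^2}\,\mathcal E(R).$$
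Therefore
\begin{align*}
\mathcal E(r)&=|U_r|+\beta\int_0^\infty(1+K)^{\beta-1}\,|U_r\cap\{L(V)>KM\}|\,dK\\
&\le CK_1^\beta+\frac{C}{d^2}\,\mathcal E(R)\int_{K_1}^\infty K^{\beta-3}\,dK
\le CC_1^\beta d^{-q\beta}+CC_1^{-2/q}\,\mathcal E(R),
\end{align*}
with $C$ independent of $C_1$. We choose $C_1$ so that $CC_1^{-2/q}\le1/2$, and apply Lemma \ref{iter} on $[7/4,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Taking $R=2$ and $\phi=1$ in Lemma \ref{Key}, we get $|T_K^-|\ge|U_{2-d}|$. By reflection, the same holds for $T_K^+$. Hence $|U_2\setminus T_K|\le2|U_2\setminus U_{2-d}|\le C(n)d$, which is (i).

We turn to (ii). For $K\ge K(1/12)$, the estimate \eqref{decay} follows from Lemma \ref{key2} with $r=3/2$ and $R=7/4$, together with Lemma \ref{flux}. For smaller $K$ it holds after enlarging $C$.

It remains to prove \eqref{apriori}. By Lemma \ref{flux}, $\norm{V}_{L^2(U_{7/4})}\le C$. For $\phi\in C_c^\infty(U_3)$, integration by parts and the equation $\dv V=u_t$ give
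\begin{align*}
\int\phi\,V\cdot Du&=\int\left(\tfrac12u^2\phi_t-u\,V\cdot D\phi\right),\\
\int\phi^2u_t^2&=\int\left(2\phi\,\phi_t\,F(Du)-2\phi\,u_t\,V\cdot D\phi\right),\\
\int\phi\,\tr\big((DV)^2\big)&=\int\left(\phi\,u_t^2+2u_t\,V\cdot D\phi+D^2\phi\,V\cdot V\right).
\end{align*}
We use these identities in turn, with standard cutoff functions. Since $0\le F(Du)\le V\cdot Du$, the first one bounds $F(Du)$ in $L^1(U_{3/2})$. The second one and Young's inequality then bound $u_t$ in $L^2(U_{5/4})$. The third one bounds $\tr((DV)^2)$ in $L^1(U_1)$; this function is nonnegative because the eigenvalues of $DV$ are real. This proves \eqref{apriori}.
\end{proof}

\end{document}
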